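\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Omt}{\widetilde{\Omega}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\mmc}{mmc}

\title{Sliding Windows Without the Factor Two:\\ Monotone Norms and Subadditive Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much is lost when an insertion-only streaming algorithm is converted to the sliding-window model. Krauthgamer and Reitblat gave such a conversion for all monotone subadditive functions. Its best known form, due to Biabani, de Berg and Monemizadeh, turns a $C$-approximation into a $(2C+\eps)$-approximation.

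We remove the factor $2$ for \emph{every monotone norm}. If the norm can be $C$-approximated with $s$ bits in insertion-only streams, then it can be $(1+\eps)C$-approximated over a window of size $w$ with $O(\eps^{-2}s^2\log w)$ bits. If the given algorithm is mergeable, for instance a linear sketch, then $s\cdot\poly(\eps^{-1}\log w)$ bits suffice. Without mergeability the square cannot be avoided: we construct a norm that has an insertion-only approximation scheme with $\Ot(k)$ bits, yet needs $\Omega(k^2)$ bits in sliding windows for a ratio arbitrarily close to $2$.

We also determine the best conversion for general subadditive functions when $s$ is polylogarithmic. Ratio $C+1+\eps$ can be achieved with $\Ot(\sqrt w)$ bits. In the worst case, every ratio below $2C$ requires $\Omega(\sqrt w)$ bits, and every ratio below $C+1$ requires $\Omega(w)$ bits.
\end{abstract}

\section{Introduction}

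Many data sets are produced continuously and are too large to keep. The \emph{streaming model} captures this situation. An algorithm reads a sequence $S=\langle\sigma_1,\sigma_2,\ldots\rangle$ of items from a universe $[n]$ once, keeps a small memory, and is asked to estimate a function $f$ of what it has read. In the \emph{insertion-only} model, an item counts forever once it has arrived.

When only recent data matters, the usual choice is the \emph{sliding-window} model of Datar, Gionis, Indyk and Motwani \cite{DGIM02}. Here the target is $f(W)$, where the \emph{active window} $W$ consists of the last $w$ items. Items expire silently, so an algorithm has to discount data that it no longer remembers. Since insertion-only algorithms are much better understood, one would like to convert them to this model in a generic way.

The exponential histogram \cite{DGIM02} and the smooth histogram of Braverman and Ostrovsky \cite{BO07} are conversions of this kind, for restricted classes of functions. Krauthgamer and Reitblat \cite{KR22} extended the latter to \emph{almost-smooth} functions. For a monotone subadditive function, their main theorem turns a $C$-approximation into a $(2C^2+\eps)$-approximation, using $O(\eps^{-1}\log w)$ instances of the given algorithm. Biabani, de Berg and Monemizadeh \cite{BBM21} improved the ratio to $2C+\eps$. Both results lose a factor $2$ even if the given algorithm is exact.

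This loss has been avoided for particular functions. Braverman, Wei and Zhou \cite{BWZ21} obtained ratio $1+\eps$ for symmetric norms, by redesigning the heavy-hitters routine inside the algorithm of B{\l}asiok et al.\ \cite{BBC17}. Krauthgamer and Sapir \cite{KS21} showed that Schatten norms are smooth in row-order streams, and Woodruff and Zhou \cite{WZ21} sharpened the bounds for frequency moments. In the other direction, Alexandru and Konrad \cite{AK24} proved that selecting disjoint unit intervals within a ratio below $2$ requires $\Omega(w)$ bits. We ask when a generic conversion can avoid the factor $2$, and what this costs in space.

\subsection{Basic Terminology}

We write $AB$ for the concatenation of two streams, and $S(a,b]$ for the segment $\langle\sigma_{a+1},\ldots,\sigma_b\rangle$. The \emph{frequency vector} $x(S)\in\R^n_+$ counts the occurrences of each item in $S$.

\begin{defn}
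A function $f$ on streams is \emph{monotone} if $\max\{f(A),f(B)\}\le f(AB)$ for all $A,B$. It is \emph{subadditive} if $f(AB)\le f(A)+f(B)$ for all $A,B$.
\end{defn}

\begin{defn}
A norm $\|\cdot\|$ on $\R^n$ is \emph{monotone} if $\|x\|\le\|y\|$ whenever $0\le x\le y$ coordinatewise. We identify it with the function $f(S)=\|x(S)\|$, which is monotone and subadditive.
\end{defn}

Only the values on $\R^n_+$ matter, and no symmetry is assumed. Examples include symmetric norms, their weighted and nested versions, and the values of Max-Cut and Max $k$-Cover as functions of the edge multiplicities of a graph.

\begin{defn}
An algorithm \emph{$C$-approximates} $f$ if, for each fixed stream and query time, its output lies in $[f,Cf]$ with probability at least $0.9$. Here $f$ is evaluated on the whole stream in the insertion-only model, and on $W$ in the sliding-window model. Its \emph{space} is the number of bits that it keeps between updates.
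\end{defn}

\begin{rem}\label{rem:conv}
We use the following conventions. The ratio $C\ge1$ is bounded by a constant, on which $O(\cdot)$ and $\Omega(\cdot)$ may depend. The window size $w$ is large, $1/w\le\eps\le1/2$, and $\Ot,\Omt$ hide factors $\poly(\eps^{-1}\log w)$. The empty stream has value $0$, and every other stream of length at most $2w$ has value between $1$ and $\poly(w)$. A given insertion-only algorithm $\Lambda$ is assumed to handle streams of length up to $w^3$, using $s\ge\log w$ bits. Its failure probability drops to $\delta$ by taking the median of $O(\log(1/\delta))$ copies.

When designing a sliding-window algorithm we assume, as in \cite{KR22}, that the stream has length at most $2w$. This only doubles the space: start a new copy after every $w$ items, let it run for $2w$ items, and query the older of the two running copies. The first position of $W$ is always denoted by $i$.
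\end{rem}

\subsection{Our Contribution}

We show that the factor $2$ can be removed for all monotone norms, and we determine the space overhead of doing so, up to polylogarithmic factors. We then find the limits of any conversion for general subadditive functions. Table \ref{tab:results} compares the results with earlier work.

\paragraph{Monotone Norms}
Our main conversion uses the given algorithm as a black box.

\begin{thm}[Informal version of Theorem \ref{thm:norm}]\label{thm:norm-inf}
If a monotone norm can be $C$-approximated in the insertion-only model with $s$ bits, then it can be $(1+\eps)C$-approximated in the sliding-window model with $O(\eps^{-2}s^2\log w)$ bits.
\end{thm}

In particular, every monotone norm that has an insertion-only approximation scheme with polylogarithmic space also has one in sliding windows.

As in the exponential histogram, we cut the stream into pieces that are each negligible compared with the window. The difficulty is that there may be very many such pieces, as happens for $\ell_\infty$. We bound their number by using the existence of $\Lambda$ itself: if a window splits into too many pieces of non-negligible norm, then $\Lambda$ solves multiparty set disjointness with too little communication. Reductions from this problem are a standard source of streaming lower bounds \cite{AMS99,BBC17}. Here the reduction serves to analyze an algorithm.

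\paragraph{Mergeable Sketches}
Many streaming algorithms are linear sketches or, more generally, mergeable summaries \cite{ACH13}. For these the overhead is polylogarithmic.

\begin{thm}[Informal version of Theorem \ref{thm:merge}]\label{thm:merge-inf}
If the algorithm in Theorem \ref{thm:norm-inf} is mergeable, then ratio $(1+\eps)C$ can be achieved with $O(\eps^{-2}s\log^6w)$ bits.
\end{thm}

Applied to the linear sketch of \cite{BBC17}, this recovers the bound of \cite{BWZ21} for symmetric norms. The proof hashes dyadic intervals, as in the range queries of Count-Min \cite{CM05} and CR-precis \cite{GM06}. We apply this method to \emph{time}, with a whole sketch in place of each counter.

\paragraph{The Quadratic Overhead Is Necessary}
One would like to have the overhead of Theorem \ref{thm:merge-inf} under the hypothesis of Theorem \ref{thm:norm-inf}. This is impossible, even if the given algorithm is an approximation scheme and we only wish to beat the ratio $2$.

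\begin{thm}[Informal version of Theorem \ref{thm:quad}]\label{thm:quad-inf}
For every fixed $\eta>0$ and large $k$ there is a monotone norm in dimension $O(k^2)$ with the following properties. For every $\eps$, it can be $(1+\eps)$-approximated in the insertion-only model with $\Ot(k)$ bits. Every sliding-window $(2-\eta)$-approximation of it requires $\Omega(k^2)$ bits.
\end{thm}

\paragraph{General Subadditive Functions}
Beyond norms, the picture has three regimes.

\begin{thm}[Informal version of Theorems \ref{thm:buffer} and \ref{thm:general-lb}]\label{thm:general-inf}
Over a universe of size $\poly(w)$, a $C$-approximation of a monotone subadditive function with $s$ bits yields a sliding-window $(C+1+\eps)$-approximation with $\Ot(\sqrt{ws})$ bits. Conversely, for every $C\ge1$ there is such a function with $s=O(\log w)$ for which every ratio below $2C$ requires $\Omega(\sqrt w)$ bits, and every ratio below $C+1$ requires $\Omega(w)$ bits.
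\end{thm}

Thus the ratio $2C$ of \cite{BBM21} is optimal for conversions with polylogarithmic overhead. For $C=1$ our lower bound is essentially the argument of \cite{AK24}; the new part is the range $C>1$. The algorithm buffers blocks of the stream, an idea used for weighted matching by Alexandru, Dvo\v{r}\'ak, Konrad and Naidu \cite{ADKN23}. It also applies to all $(c,d)$-almost-smooth functions, where it lowers the ratio $dc^2C^2$ of \cite{KR22} to $dcC$, up to a factor $1+\eps$. We do not know whether that ratio can be reached with polylogarithmic overhead.

\begin{table}[ht]
\centering
\begin{tabular}{|l|ccc|}
\hline
Functions & Approx. & Space & Reference\\
\hline\hline
subadditive & $2C^2+\eps$ & $\Ot(s)$ & \cite{KR22}\\
subadditive & $2C+\eps$ & $\Ot(s)$ & \cite{BBM21}\\
symmetric norms & $1+\eps$ & $\Ot(\mmc^2)$ & \cite{BWZ21}\\
\hline
monotone norms & $(1+\eps)C$ & $\Ot(s^2)$ & Theorem \ref{thm:norm}\\
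monotone norms, mergeable $\Lambda$ & $(1+\eps)C$ & $\Ot(s)$ & Theorem \ref{thm:merge}\\
some monotone norm, $C=1+\eps$ & $2-\eta$ & $\Omt(s^2)$ & Theorem \ref{thm:quad}\\
\hline
subadditive & $C+1+\eps$ & $\Ot(\sqrt{ws})$ & Theorem \ref{thm:buffer}\\
some subadditive, $s=O(\log w)$ & $<2C$ & $\Omega(\sqrt w)$ & Theorem \ref{thm:general-lb}\\
some subadditive, $s=O(\log w)$ & $<C+1$ & $\Omega(w)$ & Theorem \ref{thm:general-lb}\\
\hline
\end{tabular}
\caption{\label{tab:results}Sliding-window bounds, given an insertion-only $C$-approximation with $s$ bits. All functions are monotone, and $\mmc$ is the maximum modulus of concentration from \cite{BBC17}. The entries that involve $\mmc$ or $\sqrt{ws}$ assume $n\le\poly(w)$.}
\end{table}

\section{Sliding-Window Algorithm for Monotone Norms}\label{sec:norm}

We first give an algorithm for every monotone subadditive function, whose space depends on a parameter that we call width. We then bound the width of a norm by its insertion-only space complexity.

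\subsection{Functions of Bounded Width}

\begin{defn}
Let $\gamma\in(0,1]$. The \emph{$\gamma$-width} of a nonempty stream $W$, with respect to $f$, is the largest number of disjoint segments $A$ of $W$ that each satisfy $f(A)>\gamma f(W)$.
\end{defn}

If $f$ is monotone, then the $1$-width of every stream is $0$. The next lemma finds a starting point before the window such that the expired part has small value.

\begin{lem}\label{lem:anchor}
Let $f$ be monotone and let $\Lambda$ be an insertion-only $C$-approximation of $f$ with space $s$. For every integer $K\ge1$ there is a procedure with space $O((s+K)\log^2w)$ that maintains a set of $O(K\log w)$ positions, called \emph{anchors}. A position $\tau\ge0$ can enter this set only at time $\tau$. Upon a query, with probability at least $0.99$, the following holds for every $\gamma\in[w^{-2},1]$ such that the $\gamma$-width of $W$ is less than $K$: the procedure names an anchor $\tau<i$, and the segment $X=S(\tau,i-1]$ satisfies
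\[
f(X)\le2C\gamma f(W).
\]
\end{lem}

\begin{proof}
Let $\Delta=\poly(w)$ bound the values of $f$. A \emph{scale} is a power of two $\theta\in[w^{-2},2C\Delta]$, so there are $O(\log w)$ scales. A \emph{gauge} is an instance of $\Lambda$ amplified to failure probability $w^{-3}$. It takes $O(s\log w)$ bits. Each scale $\theta$ has one gauge and a list of \emph{checkpoints}.
\begin{description}
\item[Initialization.] Position $0$ is a checkpoint of every scale.
\item[Update.] Feed the new item to the gauge of each scale $\theta$. If its output exceeds $\theta$, make the current position a checkpoint of $\theta$, and replace the gauge by an empty one with fresh randomness. Keep only the $K+1$ most recent checkpoints of each scale. These are the anchors.
\item[Query.] Call a scale \emph{usable} if it has kept a checkpoint smaller than $i$. Take the smallest usable scale, and name its largest checkpoint that is smaller than $i$.
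\end{description}

The space bound is immediate. For correctness, fix in advance an independent gauge for every scale and every starting position. Altogether these gauges produce $O(w^2\log w)$ outputs, so with probability at least $0.99$ all outputs are correct. Assume this event. Then every scale $\theta$ has two properties.
\begin{enumerate}
\item[(a)] If $\tau$ is a checkpoint and none was created in $(\tau,\tau']$, then $f(S(\tau,\tau'])\le\theta$.
\item[(b)] If $\tau<\tau'$ are consecutive checkpoints, then $f(S(\tau,\tau'])>\theta/C$.
\end{enumerate}

Let $\gamma$ be as in the statement, and let $\theta^*$ be the scale in $[C\gamma f(W),2C\gamma f(W))$. If $K+1$ checkpoints of $\theta^*$ were created inside $W$, then (b) would give $K$ disjoint segments of $W$, each of value more than $\gamma f(W)$. So at most $K$ were created there. Hence the last checkpoint of $\theta^*$ before $W$ is still kept, and $\theta^*$ is usable.

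The procedure therefore picks a scale $\theta\le\theta^*$. Since a scale keeps its most recent checkpoints, the named anchor $\tau$ is the last checkpoint of $\theta$ created before position $i$. By (a), $f(X)\le\theta\le2C\gamma f(W)$.
\end{proof}

\begin{thm}\label{thm:width}
Let $f$ be monotone and subadditive, and let $\Lambda$ be an insertion-only $C$-approximation of $f$ with space $s$. Suppose that every stream of length at most $w$ has $\frac{\eps}{2C}$-width less than $K$. Then $f$ has a sliding-window $(1+\eps)C$-approximation with space $O(Ks\log w+s\log^2w)$.
\end{thm}

\begin{proof}
Run the procedure of Lemma \ref{lem:anchor}. For each anchor $\tau$, run an independent instance of $\Lambda$, amplified to success probability $0.99$, on the items after position $\tau$. Discard the instance when $\tau$ ceases to be an anchor. The space bound follows from $s\ge\log w$.

Upon a query, output the estimate of the instance of the named anchor, which has read $XW$. By Lemma \ref{lem:anchor} with $\gamma=\eps/(2C)$,
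\[
f(W)\le f(XW)\le f(X)+f(W)\le(1+\eps)f(W).
\]
The choice of the anchor is independent of the randomness of its instance. Thus the output lies in $[f(W),(1+\eps)Cf(W)]$ with probability at least $0.98$.
\end{proof}

\subsection{The Width of a Norm}

In the problem $\mathrm{DISJ}_{t,b}$, each of $t\ge2$ players holds a subset of $[b]$. The input is promised to be either \emph{disjoint}, meaning that the sets are pairwise disjoint, or \emph{intersecting}, meaning that one element lies in all the sets and they are otherwise pairwise disjoint. In a \emph{one-way} protocol, each player in turn sends a message to the next, and the last player decides. The known $\Omega(b/t)$ bound on the total communication gives the following.

\begin{thm}[{\cite{CKS03,Gro09}}]\label{thm:disj}
There is an absolute constant $c_0$ with the following property. If a public-coin one-way protocol solves $\mathrm{DISJ}_{t,b}$ with error at most $1/3$, using messages of at most $m\ge1$ bits each, then $b\le c_0t^2m$.
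\end{thm}

\begin{lem}\label{lem:width}
Let $f$ be a monotone norm that has an insertion-only $C$-approximation $\Lambda$ with space $s$. Let $\gamma=\eps/(2C)$ and $t=\lceil C/\gamma\rceil$. Then every stream $W$ of length at most $w$ has $\gamma$-width at most $c_0t^2s$.
\end{lem}

\begin{proof}
Let $A_1,\ldots,A_b$ be disjoint segments of $W$ with $f(A_e)>\gamma f(W)$ for all $e$. We build a protocol for $\mathrm{DISJ}_{t,b}$ in which these segments and the number $f(W)$ are known to all players. Each player feeds to $\Lambda$ the segments $A_e$ for all $e$ in her set, and passes on the memory state. The resulting stream $Y$ has length at most $tw\le w^3$.

If the input is disjoint, then $x(Y)\le x(W)$, so a correct output of $\Lambda$ is at most $Cf(W)$. If all sets contain $e$, then $x(Y)\ge t\cdot x(A_e)$, so a correct output is at least
\[
f(Y)\ge t\,f(A_e)>t\gamma f(W)\ge Cf(W).
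\]
The last player can thus tell the two cases apart with probability $0.9$, and Theorem \ref{thm:disj} gives $b\le c_0t^2s$.
\end{proof}

\begin{thm}[Formal version of Theorem \ref{thm:norm-inf}]\label{thm:norm}
Let $f$ be a monotone norm that has an insertion-only $C$-approximation with space $s$. Then $f$ has a sliding-window $(1+\eps)C$-approximation with space $O(\eps^{-2}s^2\log w)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:width}, Theorem \ref{thm:width} applies with $K=\lfloor c_0t^2s\rfloor+1=O(\eps^{-2}s)$. The term $s\log^2w$ is absorbed because $s\ge\log w$.
\end{proof}

\section{Applications to Mergeable Sketches}\label{sec:merge}

\begin{defn}
An insertion-only $C$-approximation $\Lambda$ of $f$ is \emph{mergeable} if the following holds for all streams $S_1,\ldots,S_r$ of total length at most $w^3$. From the memory states of $\Lambda$ on these streams, all run with the same random seed, one can compute a value that lies in $[f(S_1\cdots S_r),Cf(S_1\cdots S_r)]$ with probability at least $0.9$. We call these states \emph{sketches}.
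\end{defn}

A linear sketch is mergeable, since its states can be added. Our plan is to sketch a few fixed substreams, such that every suffix is approximately an average of some of them. The next lemma supplies the substreams. It combines dyadic decomposition \cite{CM05,GM06} with hashing by polynomials, which is used for point queries in \cite{NNW14}.

\begin{lem}\label{lem:cover}
Let $L\ge1$ and let $p$ be a prime. There is a family of $Lp^2$ subsets of $J=\{0,\ldots,2^L-1\}$ with the following property. For every $i\in J\setminus\{0\}$ one can choose at most $Lp$ members of the family, such that the number $N_j$ of chosen members containing $j$ satisfies
\[
p\cdot\mathbf 1[j\ge i]\le N_j\le p\cdot\mathbf 1[j\ge i]+L^2\qquad\text{for all }j\in J.
\]
\end{lem}

\begin{proof}
For $a\in J$, let $P_a$ be the polynomial over $\F_p$ whose coefficients are the $L$ binary digits of $a$. If $a\ne a'$, then $P_a$ and $P_{a'}$ agree on at most $L-1$ points. For $0\le\ell<L$ and $\alpha,\beta\in\F_p$, let
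\[
J_{\ell,\alpha,\beta}=\{j\in J:\ P_{\lfloor j/2^\ell\rfloor}(\alpha)=\beta\}.
\]

The binary expansion of $2^L-i$ partitions $\{i,\ldots,2^L-1\}$ into at most $L$ dyadic intervals $I_{\ell,a}=\{j:\lfloor j/2^\ell\rfloor=a\}$, with distinct levels $\ell<L$. For each such interval, choose the $p$ sets $J_{\ell,\alpha,P_a(\alpha)}$ with $\alpha\in\F_p$. A point of $I_{\ell,a}$ lies in all $p$ of them, and any other point lies in at most $L-1$ of them. Summing over the intervals proves the lemma.
\end{proof}

\begin{thm}[Formal version of Theorem \ref{thm:merge-inf}]\label{thm:merge}
Let $f$ be a monotone norm that has a mergeable $C$-approximation with space $s$. Then $f$ has a sliding-window $(1+\eps)C$-approximation with space $O(\eps^{-2}s\log^6w)$.
\end{thm}

\begin{proof}
Let $L=\lceil\log_2(2w+1)\rceil$, so that all positions belong to $J$. Let $p=O(L^2/\eps)$ be a prime with $p\ge3CL^2/\eps$. Run the procedure of Lemma \ref{lem:anchor} with $K=1$. For each anchor $\tau$ and each set in the family of Lemma \ref{lem:cover}, maintain a sketch of the items whose position is larger than $\tau$ and belongs to that set. These sketches share a seed, which is independent of the anchors, and they are amplified to success probability $0.99$. There are $O(\log w)\cdot Lp^2=O(\eps^{-2}\log^6w)$ sketches, which gives the space bound.

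Upon a query, let $\tau$ be the named anchor. Lemma \ref{lem:anchor} with $\gamma=1$ gives $f(X)\le2Cf(W)$, and hence $f(XW)\le3Cf(W)$. Merge the sketches of $\tau$ that Lemma \ref{lem:cover} chooses for the first position $i$ of the window, and output the resulting estimate divided by $p$.

Let $Y$ be the concatenation of the merged substreams. It contains the item at each position $j>\tau$ exactly $N_j$ times, so its length is at most $2w(p+L^2)\le w^3$, and
\[
p\cdot x(W)\le x(Y)\le p\cdot x(W)+L^2\cdot x(XW).
\]
Since $f$ is a monotone norm,
\[
f(W)\le\frac{f(Y)}{p}\le f(W)+\frac{L^2}{p}\cdot3Cf(W)\le(1+\eps)f(W).
\]
The output is therefore in $[f(W),(1+\eps)Cf(W)]$ with probability at least $0.98$.
\end{proof}

\section{A Quadratic Lower Bound for Norms}\label{sec:quad}

In this section the hidden constants may depend on $\eta$.

\begin{thm}[Formal version of Theorem \ref{thm:quad-inf}]\label{thm:quad}
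Fix $\eta\in(0,\frac12]$. For every integer $k\ge\eta^{-2}$ there is a monotone norm $f$ in dimension $O(k^2)$ with the following properties.
\begin{enumerate}
\item For every $\eps\in(0,\frac12]$ and $N\ge k$, it has an insertion-only $(1+\eps)$-approximation for streams of length at most $N$, with space $O(\eps^{-2}k\log^2N)$.
\item For every multiple $w$ of $k^2+k$, every sliding-window $(2-2\eta)$-approximation of it uses space $\Omega(k^2)$.
\end{enumerate}
\end{thm}

The coordinates are grouped into blocks. Each block can hold a codeword that carries $k$ bits, and an earlier block hides later blocks of similar size. An insertion-only algorithm can nearly forget a hidden block. If that block later grows and becomes visible, then the newly arrived part leaves only $O(1)$ candidate codewords, and a small sketch suffices to test them. In a sliding window, however, a block can become visible merely because the earlier ones expire, and then nothing new arrives to identify its codeword.

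\subsection{The Norm}

Let $\beta=\eta^2/3$, $\zeta=\beta^2/2$ and $Q=\lceil2^{4/\zeta}\rceil$. We need a code and a standard Johnson-type bound for it.

\begin{lem}\label{lem:code}
There are vectors $u_T\in\{0,1\}^{[k]\times[Q]}$, indexed by $T\in\{0,1\}^k$, each with exactly $k$ ones, such that $\ip{u_T}{u_{T'}}\le\zeta k$ whenever $T\ne T'$. Moreover, for every vector $v$, the list
\[
\mathcal L(v)=\{T:\ \ip{u_T}{v}>\beta\sqrt k\,\|v\|_2\}
\]
has fewer than $2/\beta^2$ members.
\end{lem}

\begin{proof}
Choose $2^k$ independent uniform words in $[Q]^k$. Two of them agree in at least $\zeta k$ positions with probability at most $2^kQ^{-\zeta k}\le2^{-3k}$. So for some choice no pair does, and we let the $u_T$ be the indicator vectors of these words.

The list $\mathcal L(0)$ is empty. If $v\ne0$ and $|\mathcal L(v)|=r\ge1$, then
\[
r\beta\sqrt k\,\|v\|_2<\Big\langle\sum_{T\in\mathcal L(v)}u_T,\ v\Big\rangle\le\sqrt{rk+r^2\zeta k}\;\|v\|_2 .
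\]
Thus $r(\beta^2-\zeta)<1$, as claimed.
\end{proof}

The norm is defined on vectors $(y_1,\ldots,y_{2k},z)$, where each \emph{block} $y_j$ lies in $\R^{[k]\times[Q]}$ and $z\in\R^{[2k]\times[k]}$. For a nonnegative vector, $j\in[2k]$ and $q\in[k]$, put
\[
\mu_j=\sqrt k\,\|y_j\|_2,\qquad M_j=\max_{h<j}\mu_h\quad(M_1=0),
\]
\begin{equation}\label{eq:g}
g_{j,q}=\max\Big\{(1+\eta)M_j,\ \ \eta\mu_j,\ \max_{T:\,T_q=1}\ip{u_T}{y_j}\Big\},
\end{equation}
and define
\begin{equation}\label{eq:f}
f=\max\Big\{\|z\|_1,\ \max_{j,q}\,(z_{j,q}+g_{j,q})\Big\}.
\end{equation}
For a general vector, take absolute values first. The function $f$ is built from monotone seminorms by sums and maxima, and $f\ge\max\{\|z\|_1,\eta\mu_j\}$ for all $j$. Hence it is a monotone norm, and a single item has value between $1$ and $2\sqrt k$. By Cauchy--Schwarz, $\ip{u_T}{y_j}\le\mu_j$ for all $T$.

\subsection{The Insertion-Only Algorithm}

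\begin{proof}[Proof of Theorem \ref{thm:quad}, part 1]
Let $\eps_1=\eps\eta/20$. The algorithm maintains four structures.
\begin{enumerate}
\item[(i)] The exact value of $\|z\|_1$, and a Misra--Gries summary \cite{MG82} with $O(1/\eps_1)$ counters, which estimates every $z_{j,q}$ within $\eps_1\|z\|_1$.
\item[(ii)] For each block, an $\ell_2$ sketch \cite{AMS99} with $O(\eps_1^{-2}\log N)$ counters. With probability $0.99$, these give estimates $\hat\mu_j\in(1\pm\eps_1)\mu_j$ for all blocks at all times. We assume this event.
\item[(iii)] For each block, an inner-product sketch \cite{AGMS02} with $O(\eps_1^{-2}\log N)$ counters, independent of (ii). For every fixed $u$, it estimates $\ip{u}{y_j}$ within $\eps_1\|u\|_2\|y_j\|_2$, with failure probability $N^{-a}$ for a constant $a$ of our choice.
\item[(iv)] Call block $j$ \emph{exposed} if $\hat\mu_j>(1+\eta/4)\max_{h<j}\hat\mu_h$, where an empty maximum is $0$. Let $v_j$ be the sum of the updates to block $j$ that arrived after the last time at which it was not exposed. The vector $v_j$ is stored exactly for exposed blocks, and equals $0$ for the other blocks.
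\end{enumerate}
The estimates of the exposed blocks increase geometrically with $j$ and lie in $[\sqrt k/2,2\sqrt kN]$. So only $O(\log N)$ blocks are exposed at any time, and (iv) takes $O(k\log^2N)$ bits. (The algorithm aborts if more are exposed.) The total space is $O(\eps^{-2}k\log^2N)$.

We claim that the innermost maximum in \eqref{eq:g} can be restricted to $T\in\mathcal L(v_j)$ without changing $g_{j,q}$. Let $t_0$ be the last time at which block $j$ was not exposed; it may be $0$ or the present time. Then $y_j-v_j$ is the content of the block at time $t_0$. As $M_j$ never decreases,
\[
\sqrt k\,\|y_j-v_j\|_2\le\Big(1+\frac\eta4\Big)\frac{1+\eps_1}{1-\eps_1}\,M_j\le\Big(1+\frac\eta2\Big)M_j .
\]
A codeword $T$ affects \eqref{eq:g} only if $\ip{u_T}{y_j}>\max\{(1+\eta)M_j,\eta\mu_j\}$. In that case
\begin{align*}
\ip{u_T}{v_j}&\ge\ip{u_T}{y_j}-\Big(1+\frac\eta2\Big)M_j\ge\frac{\eta/2}{1+\eta}\,\ip{u_T}{y_j}\\
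&>\frac{\eta^2}{3}\,\mu_j\ge\beta\sqrt k\,\|v_j\|_2,
\end{align*}
where the last step uses $0\le v_j\le y_j$. So $T\in\mathcal L(v_j)$, which proves the claim.

Upon a query, compute the lists $\mathcal L(v_j)$. By Lemma \ref{lem:code} they have $O(k)$ members in total, and they are independent of (iii). Hence, with probability $0.99$, structure (iii) estimates $\ip{u_T}{y_j}$ within $\eps_1\mu_j$ for all $j$ and all $T\in\mathcal L(v_j)$. Evaluate \eqref{eq:g} and \eqref{eq:f} on the estimates, using only the codewords in the lists. Since $\|z\|_1\le f$ and $\mu_j\le f/\eta$, the additive error is at most
\[
\eps_1\|z\|_1+(1+\eta)\eps_1\max_j\mu_j\le\frac{3\eps_1}{\eta}f=0.15\,\eps f .
\]
Dividing the result by $1-0.15\eps$ gives a $(1+\eps)$-approximation.
\end{proof}

\subsection{The Sliding-Window Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:quad}, part 2]
We may assume $w=k^2+k$. For a multiple of this value, repeat every item below the same number of times, which only rescales $f$.

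We reduce from Index on $k^2$ bits. Alice holds $T^1,\ldots,T^k\in\{0,1\}^k$, Bob holds $(j,q)\in[k]^2$, and Bob must output the bit $T^j_q$ after one message from Alice. This requires $\Omega(k^2)$ bits of communication \cite{KNR99}.

For $h=1,\ldots,k$ in this order, Alice inserts the $k$ items that set $y_h=u_{T^h}$. She then sends the memory state. Bob inserts an arbitrary codeword into each of the blocks $k+1,\ldots,k+j-1$, followed by $k$ copies of the item $z_{j,q}$. The stream now has $w+(j-1)k$ items, so exactly the first $j-1$ blocks have expired.

In the window, every block is zero or a codeword. Thus all $\mu_h\le k$ and all $g_{h,r}\le(1+\eta)k$. Also $M_j=0$, and the only nonzero entry of $z$ is $z_{j,q}=k$. If $T^j_q=1$, then $g_{j,q}\ge k$ and $f(W)\ge2k$. If $T^j_q=0$, then $g_{j,q}\le\max\{\eta,\zeta\}k=\eta k$ and $f(W)\le(1+\eta)k$. Since $(2-2\eta)(1+\eta)<2$, the output reveals the bit.
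\end{proof}

Combining this with Theorem \ref{thm:merge}, for $w=k^2+k$ and $\eps=\eta/2$, separates insertion-only algorithms from mergeable ones for a norm.

\begin{cor}
For $\eta\le\frac13$, every mergeable $(2-3\eta)$-approximation of the norm in Theorem \ref{thm:quad}, for streams of length up to $(k^2+k)^3$, uses space $\Omega(k^2/\log^6k)$.
\end{cor}

\section{General Subadditive Functions}\label{sec:general}

\subsection{An Algorithm with Square-Root Space}

Following \cite{KR22}, a function $f$ (nonnegative and bounded, as in Remark \ref{rem:conv}) is \emph{$(c,d)$-almost-smooth}, for $c,d\ge1$, if all consecutive segments $A,B,D$ with $B$ nonempty satisfy
\[
f(B)\le c\cdot f(AB)\qquad\text{and}\qquad\frac{f(B)}{f(AB)}\le d\cdot\frac{f(BD)}{f(ABD)} .
\]
The next algorithm evaluates $f$ exactly on short segments that it stores. We make no claim about the time or the temporary workspace of this evaluation.

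\begin{thm}\label{thm:buffer}
Let $n\le\poly(w)$, and let $\Lambda$ be an insertion-only $C$-approximation of $f$ with space $s\le w$. With space $O(\eps^{-1}\sqrt{ws}\log w)$, a sliding-window algorithm can achieve
\begin{enumerate}
\item ratio $C+1+\eps$, if $f$ is monotone and subadditive;
\item ratio $(1+\eps)dcC$, if $f$ is $(c,d)$-almost-smooth.
\end{enumerate}
\end{thm}

\begin{proof}
Split the stream into blocks of length $b=\lceil\sqrt{ws}\rceil$, and store the current block. Suppose a block ends at position $e$. For each position $j$ in it, let $\varphi(j)$ be $f(S(j-1,e])$ rounded up to an integer power of $1+\eps$. Call $j$ a \emph{record} if $\varphi(j)>\varphi(j')$ for all $j<j'\le e$. Records have distinct values, so there are $O(\eps^{-1}\log w)$ of them in the block.

Store each record $j$ together with $\varphi(j)$, and start an instance of $\Lambda$ at position $j$ by replaying the stored items. Start one more instance at position $e+1$. Then discard the block. The total space is $O(b\log w+(w/b)\,\eps^{-1}s\log w)$, as claimed.

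Upon a query, if position $i$ is in the stored block, compute $f(W)$ exactly. Otherwise let $e$ be the end of its block, and let $j$ be the first record in $[i,e]$. This is the last position at which $\varphi$ attains its maximum over $[i,e]$. Write $W=ABD$, where $B=S(j-1,e]$. Then
\[
f(AB)\le\varphi(i)\le\varphi(j)\le(1+\eps)f(B).
\]

In case 1, output $\varphi(j)+\Lambda(D)$. This is at least $f(AB)+f(D)\ge f(W)$, and at most $(1+\eps)f(B)+Cf(D)\le(C+1+\eps)f(W)$.

In case 2, almost-smoothness gives $f(W)\le(1+\eps)d\,f(BD)$ and $f(BD)\le c\,f(W)$. So it suffices to output $(1+\eps)d\cdot\Lambda(BD)$.
\end{proof}

\subsection{Matching Lower Bounds}

\begin{thm}\label{thm:general-lb}
Fix $C\ge1$. For every large $w$ there is a monotone subadditive function $f$, over a universe of size $O(w^2)$, that depends only on the frequency vector and has the following properties.
\begin{enumerate}
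\item It has a deterministic insertion-only $C$-approximation with space $O(\log w)$.
\item Every sliding-window $\rho$-approximation with $\rho<C+1$ uses space $\Omega(w)$.
\item Every sliding-window $\rho$-approximation with $\rho<2C$ uses space $\Omega(\sqrt w)$.
\end{enumerate}
\end{thm}

The proof is a hybrid argument. One of its steps is the Index reduction of \cite{AK24}. The other two use Theorem \ref{thm:disj} in the following distributional form, which is proved in Appendix \ref{app:minimax}.

\begin{lem}\label{lem:hard}
There is an absolute constant $c_1>0$ such that for all $t\ge2$ and $b\ge1$, there are distributions $\nu_0^b$ on disjoint inputs and $\nu_1^b$ on intersecting inputs of $\mathrm{DISJ}_{t,b}$ with the following property. Every public-coin one-way protocol with messages of $m$ bits, $1\le m\le c_1b/t^2$, satisfies
\[
\Pr\nolimits_{\nu_1^b}[\text{accept}]-\Pr\nolimits_{\nu_0^b}[\text{accept}]\le0.1 .
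\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:general-lb}]
An item consists of a side (left or right), a label in $[w]$ and a color in $[2w]$. A set $I$ of items is \emph{compatible} if it is a singleton, or if it consists of a left item and a right item with the left label at most the right label. Define
\[
f(S)=\max_{I\text{ compatible}}\ \sum_{a\in I}\min\{C,x_a(S)\}.
\]
This is a maximum of monotone subadditive functions, so it is monotone and subadditive.

For a nonempty $S$, let $\kappa(S)=2$ if $S$ contains a compatible pair, and $\kappa(S)=1$ otherwise. Then $\kappa\le f\le C\kappa$. The smallest left label and the largest right label determine $\kappa$, and reporting $C\kappa$ proves part 1.

\emph{The hard streams.} Let $t=\max\{2,\lceil C\rceil\}$. We encode an input of $\mathrm{DISJ}_{t,b}$ as a block of $tb$ items that share a given side and label. For each $e\in[b]$, player $h\in[t]$ emits an item of color $e$ if $e$ is in her set, and of color $hb+e$ otherwise. For a disjoint input, all items in the block are distinct. For an intersecting input, some item appears $t\ge C$ times.

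Let $b$ be a parameter, and put $k=\lfloor w/(2tb)\rfloor$ and $b'=\lfloor w/(2t)\rfloor$. Given $r\in\{0,1\}^k$ and $j\in[k]$, the stream has three parts.
\begin{itemize}
\item There are $k$ left blocks. Block $h$ has label $2h-r_h$ and encodes an input of $\mathrm{DISJ}_{t,b}$.
\item Next comes a right block with label $2j-1$, which encodes an input of $\mathrm{DISJ}_{t,b'}$.
\item Finally come distinct right items with label $2j-1$ and colors larger than $w$. Their number is chosen so that the window starts at the first item of left block $j$.
\end{itemize}
The window contains a compatible pair if and only if $r_j=1$, and then the left item of every such pair comes from block $j$.

We define four distributions. In each of them, $j$ and the bits $r_h$ for $h\ne j$ are uniform, the left blocks other than $j$ are drawn from $\nu_0^b$, and all choices are independent. The remaining choices are as follows.
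\begin{center}
\begin{tabular}{c|ccc|c}
 & $r_j$ & right block & left block $j$ & $f(W)$\\
\hline
$H_0$ & $0$ & $\nu_0^{b'}$ & $\nu_0^b$ & $1$\\
$H_1$ & $1$ & $\nu_0^{b'}$ & $\nu_0^b$ & $2$\\
$H_2$ & $1$ & $\nu_1^{b'}$ & $\nu_0^b$ & $C+1$\\
$H_3$ & $1$ & $\nu_1^{b'}$ & $\nu_1^b$ & $2C$
\end{tabular}
\end{center}
Consider a sliding-window $\rho$-approximation with space $m$, and let $\pi_a$ be the probability that its output exceeds $\rho$ under $H_a$. Then $\pi_0\le0.1$. Moreover, $\pi_2\ge0.9$ if $\rho<C+1$, and $\pi_3\ge0.9$ if $\rho<2C$.

\emph{From $H_0$ to $H_1$.} Let $r$ be uniform, and let $Z$ be the memory state after the $k$ left blocks, all drawn from $\nu_0^b$, together with any public coins. The bits of $r$ are independent of each other and of the coins, so the mutual informations satisfy $\sum_jI(r_j;Z)\le m$. By Pinsker's inequality, the distributions of $Z$ given $r_j=0$ and given $r_j=1$ are at total variation distance at most $\sqrt{2I(r_j;Z)}$. Given $j$, the rest of the stream is independent of $(r,Z)$. Averaging over $j$ gives $\pi_1-\pi_0\le\sqrt{2m/k}$, which is at most $0.1$ if $m\le k/200$.

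\emph{From $H_1$ to $H_2$, and from $H_2$ to $H_3$.} Each of these steps changes a single block from $\nu_0$ to $\nu_1$. The $t$ players can encode their input in that block, sample everything else with public coins, and pass the memory state along. The first player feeds the part of the stream before the block, and the last player feeds the part after it. By Lemma \ref{lem:hard}, $\pi_2-\pi_1\le0.1$ if $m\le c_1b'/t^2$, and $\pi_3-\pi_2\le0.1$ if $m\le c_1b/t^2$.

For part 2, take $b=1$. Since $\pi_2-\pi_0\ge0.8$, we must have $m>\min\{k/200,\,c_1b'/t^2\}=\Omega(w)$. For part 3, take $b=\lfloor\sqrt w\rfloor$. Since $\pi_3-\pi_0\ge0.8$, we must have $m>\min\{k/200,\,c_1b'/t^2,\,c_1b/t^2\}=\Omega(\sqrt w)$.
\end{proof}

\begin{rem}
Without the cap $\min\{C,\cdot\}$, the function $f$ would be a monotone norm. The cap prevents repetitions from increasing the value, and this increase is exactly what Lemma \ref{lem:width} relies on.
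\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:hard}}\label{app:minimax}

This is the usual minimax argument. Let $m=\lfloor c_1b/t^2\rfloor$. If $m=0$ there is nothing to prove, and any two distributions with the required supports will do.

Otherwise consider the following finite zero-sum game. The maximizer picks a deterministic one-way protocol $\Pi$ with $m$-bit messages and output in $\{0,1\}$. The minimizer picks an intersecting input $I_1$ and a disjoint input $I_0$. The payoff is $\Pi(I_1)-\Pi(I_0)$.

Suppose the value of the game exceeds $0.1$. Then there is a public-coin protocol whose acceptance probability on every intersecting input exceeds its acceptance probability on every disjoint input by more than $0.1$. Run a constant number of independent copies in parallel, and compare the fraction that accept with a suitable threshold. This solves $\mathrm{DISJ}_{t,b}$ with error at most $1/3$ and messages of $O(m)$ bits, which contradicts Theorem \ref{thm:disj} if $c_1$ is small enough.

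Hence the minimizer has a distribution on pairs $(I_1,I_0)$ against which every deterministic protocol has expected payoff at most $0.1$. Let $\nu_1^b$ and $\nu_0^b$ be its marginals. A public-coin protocol is a mixture of deterministic ones, so the lemma follows. \qed

\end{document}
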